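# Counterexamples to van der Holst's conjectures on 4-flat graphs and Colin de Verdière number five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Holst conjectured that three properties of a graph are equivalent: being 4-flat, having Colin de Verdière number $\mu\le5$, and having no minor among the 78 graphs of the Heawood family. We show that no two of them are equivalent. The circulant $C_{11}(2,3)$ has $\mu=5$ and is a new excluded minor for 4-flatness. The circulant $C_{11}(1,2,3)$ has $\mu=6$ and no Heawood minor. The first graph also disproves the conjecture of van der Holst and Pendavingh that $\mu\le5$ is equivalent to $\sigma\le5$. Our main tool is an exact description of the mod 2 van Kampen obstruction for graphs on the torus. No proof uses a computer.

## 1. Introduction

Graphs are finite and simple. The *full complex* $X(G)$ is obtained from $G$ by attaching a 2-cell along every cycle. The graph is *4-flat* if $X(G)$ embeds piecewise linearly (PL) in $\mathbb R^4$ [3].

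The *Colin de Verdière number* $\mu(G)$ [1] is the largest corank of a real symmetric $V(G)\times V(G)$ matrix $M$ such that:

- **(M1)** for $i\ne j$, we have $M_{ij}<0$ if $ij$ is an edge and $M_{ij}=0$ otherwise;
- **(M2)** $M$ has exactly one negative eigenvalue, counted with multiplicity;
- **(M3)** if $Y$ is symmetric, $MY=0$, and $Y$ vanishes on the diagonal and on the edges, then $Y=0$.

We write $\sigma(G)$ for the minor-monotone topological parameter of van der Holst and Pendavingh [5]. Section 2 recalls what we need about it.

The *Heawood family* consists of the 78 graphs obtained from $K_7$ and $K_{3,3,1,1}$ by $\Delta Y$- and $Y\Delta$-transformations. Its members, the *Heawood graphs*, are connected and have 21 or 22 edges.

### Previous results

A graph has $\mu\le3$ if and only if it is planar [1]. It has $\mu\le4$ if and only if it is linklessly embeddable, which holds if and only if it has no minor in the Petersen family [9, 12]. At the next level, the known inclusions are

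$$\{\text{4-flat}\}\subseteq\{\sigma\le5\}\subseteq\{\mu\le5\}\subseteq\{\text{no Heawood minor}\}.\tag{1}$$

The middle inclusion is due to Kaluža and Tancer [6]. All four classes were conjectured to coincide.

- **Conjecture I** [3, Conjecture 3]. A graph is 4-flat if and only if $\mu\le5$.
- **Conjecture II** [3, §4]. The Heawood graphs are exactly the excluded minors for $\mu\le5$.
- **Conjecture III** ([3]; see [2, Conjecture 1.1]). The Heawood graphs are exactly the excluded minors for 4-flatness.
- **Conjecture IV** [5, Conjecture 43]. A graph has $\sigma\le5$ if and only if $\mu\le5$.

Georgakopoulos and Winter [2] proved one half of Conjecture III: every Heawood graph is an excluded minor for 4-flatness. Conjecture II is still used as a hypothesis in the 2026 paper [10]. The classes $\{\mu\le k\}$ and $\{\sigma\le k\}$ were known to agree for $k\le4$ [5] and to differ for $k\ge7$ [6].

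### New results

We disprove all four conjectures. Let $C_n(d_1,\dots,d_r)$ be the graph on $\mathbb Z_n$ in which $i$ is adjacent to $i\pm d_1,\dots,i\pm d_r$. Put

$$A=C_{11}(2,3),\qquad A'=C_{13}(2,3),\qquad B=C_{11}(1,2,3).$$

**Theorem 1.**

1. *The graphs $A$ and $A'$ are excluded minors for 4-flatness and for $\sigma\le5$. Neither is a Heawood graph.*
2. *We have $\mu(A)=5$ and $\sigma(A)=6$.*
3. *We have $\mu(B)=6$, and $B$ has no Heawood minor.*

Part 1 disproves Conjecture III. Part 2 disproves Conjectures I and IV. Part 3 disproves Conjecture II. In particular, the second and third inclusions in (1) are strict.

**Corollary 2.** *The classes $\{\mu\le k\}$ and $\{\sigma\le k\}$ coincide if and only if $k\le4$.*

All three graphs embed in the torus. Theorem 4 below characterizes the toroidal graphs with $\sigma\le5$. We use one direction to show that $A$ and $A'$ are not 4-flat, and the other to exclude all 78 Heawood minors from $B$ at once.

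The graph $A$ was found by Mattman and Pierce [11, §2] in a computer search for minor-minimal graphs that cannot be made planar by deleting two vertices. That property alone does not prevent a graph from being 4-flat.

## 2. Preliminaries

Call a PL map $f:X(G)\to\mathbb R^4$ *generic* if disjoint closed cells have disjoint images, except that two 2-cells may cross transversally in finitely many interior points. Call $G$ *even* if there is a generic map in which any two 2-cells with vertex-disjoint boundaries cross an even number of times. This says that the mod 2 van Kampen obstruction of $X(G)$ vanishes.

Subgraphs of even graphs are even. Every 4-flat graph is even. By approximation, $G$ is even whenever $X(G)$ embeds topologically in $\mathbb R^4$.

A graph is *2-apex* if deleting at most two vertices makes it planar. We use the following published facts.

- **(F1)** The class of 4-flat graphs is minor-closed and contains every 2-apex graph ([3]; see also [2, §5.4]).
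- **(F2)** A graph is even if and only if $\sigma\le5$ ([5, Theorem 30]; this form is stated in [6, §1]).
- **(F3)** Every graph satisfies $\mu\le\sigma$ [6, Theorem 1]. For $k\le4$, we have $\mu\le k$ if and only if $\sigma\le k$ [5].
- **(F4)** Every Heawood graph has $\mu=6$ [3, 4].
- **(F5)** Adding a dominating vertex to a graph with at least one edge increases each of $\mu$ and $\sigma$ by one ([4, Theorem 2.7], [5, Theorem 28]).

Facts (F2)–(F4) imply that **no Heawood graph is even**.

Let $Z(G)$ be the cycle space of $G$ over $\mathbb F_2$, and let $\operatorname{lk}$ denote the linking number mod 2. We also use a standard fact about half-spaces. Suppose two disjoint closed curves in $\mathbb R^3\times\{0\}$ bound singular discs in general position, with interiors in $\mathbb R^3\times(0,\infty)$. Then the number of crossings between the discs is congruent mod 2 to the linking number of the curves.

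The next lemma is van Kampen's argument [7] in a convenient form. A *certificate* for $G$ is a finite graph $\Gamma$, together with an element $z_x\in Z(G)$ for each $x\in V(\Gamma)$, such that:

- **(C1)** if $x\sim y$ in $\Gamma$, then $z_x$ and $z_y$ are vertex-disjoint;
- **(C2)** $\sum_{y\sim x}z_y=0$ for every $x$;
- **(C3)** for some PL embedding of $G$ in $\mathbb R^3$, we have $\sum_{xy\in E(\Gamma)}\operatorname{lk}(z_x,z_y)=1$.

**Lemma 3.** *A graph with a certificate is not even.*

*Proof.* All counts are mod 2. Decompose $z_x$ into edge-disjoint cycles, and let $D_x$ be the sum of the corresponding 2-cells. For a generic map $f$, put

$$v(f)=\sum_{xy\in E(\Gamma)}f(D_x)\cdot f(D_y),$$

where the dot counts crossings. By (C1), only pairs of disjoint cells are involved.

Join two generic maps $f_0,f_1$ by a PL homotopy $f_t$ in general position. For a 2-cell $c$ and an edge $e$ disjoint from it, let $n(c,e)$ count the times that $e$ passes through $c$. Put $n(c,e)=0$ for all other pairs, and extend bilinearly.

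For disjoint 2-cells $c,c'$, the set of $(p,p',t)\in c\times c'\times[0,1]$ with $f_t(p)=f_t(p')$ is a compact 1-manifold. Counting its endpoints gives

$$f_0(c)\cdot f_0(c')+f_1(c)\cdot f_1(c')=n(c,\partial c')+n(c',\partial c).$$

Summing and using (C2), we get

$$v(f_0)+v(f_1)=\sum_x n\Big(D_x,\sum_{y\sim x}z_y\Big)=0.$$

So $v$ does not depend on the map.

Now take the embedding in (C3), and place the interiors of all 2-cells in the upper half-space. This map has $v=1$. A map witnessing that $G$ is even would have $v=0$. ∎

## 3. The obstruction on the torus

Let $T=\mathbb R^2/\Lambda$ be a torus, and identify $H_1(T;\mathbb Z)$ with the lattice $\Lambda$. Write $u\cdot w$ for the algebraic intersection number.

A noncontractible simple closed curve represents a primitive class $\pm u$, its *slope*. Its *type* is the class of $u$ in $\Lambda/2\Lambda$. There are three types, and they sum to zero. Curves of different types have odd intersection number. Disjoint noncontractible simple closed curves have the same slope.

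Suppose a connected graph in $T$ contains cycles of two different types. Then all its faces are open discs. Otherwise some face would contain a noncontractible simple closed curve, disjoint from both cycles.

An *odd ring* in a graph $G\subset T$ is a cyclic sequence $C_1,\dots,C_m$ of noncontractible cycles, with $m$ odd, in which consecutive cycles are vertex-disjoint. Nonconsecutive cycles may intersect. Necessarily $m\ge3$, and all cycles in the ring have the same slope.

**Theorem 4.** *A graph embedded in the torus fails to be even if and only if it contains an odd ring of each of the three types.*

*Proof.* A basis of $\Lambda$ identifies $T$ with the standard torus in $\mathbb R^3$. There, two disjoint curves of slope $(p,q)$ have linking number $\pm pq$. A contractible curve has linking number zero with every disjoint curve on $T$, since it bounds a disc whose interior can be pushed off $T$. Therefore:

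$$\text{two disjoint cycles link oddly exactly when both have type }(1,1).\tag{2}$$

Any prescribed type becomes $(1,1)$ in a suitable basis.

**Suppose some type has no odd ring.** Choose the basis so that this type is $(1,1)$. The cycles of this type can be coloured red and blue so that disjoint ones receive different colours. Embed $G\subset T\subset\mathbb R^3\times\{0\}$. Put the 2-cells of red cycles in the lower half-space and all other 2-cells in the upper half-space, in general position. By (2), any two disjoint 2-cells cross an even number of times. So $G$ is even.

**Suppose there are odd rings of all three types.** Fix one of each type, with slopes $u_1,u_2,u_3$. We may replace $G$ by their union. This graph is connected, because cycles of different types meet, so its faces are discs. We construct a certificate in three steps.

*Step 1: height functions.* Consider one ring $(C_j)$ of slope $u$, indexed $m$-periodically by $j\in\mathbb Z$. The lifts of $C_j$ cut $\mathbb R^2$ into strips. Numbering the strips consecutively gives an integer-valued function $h_j$ on their union, with

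$$h_j(p+\lambda)=h_j(p)+u\cdot\lambda\qquad(\lambda\in\Lambda).$$

It is determined up to an additive constant.

Since $C_j$ and $C_{j+1}$ are disjoint, their lifts alternate. Given either of $h_j,h_{j+1}$, there is therefore a unique choice of the other for which $h_{j+1}-h_j$ takes exactly the values $0$ and $1$. Normalize all the $h_j$ in this way. By uniqueness, $h_{j+m}=h_j+t$ for an integer $t$ independent of $j$. Put

$$r_j=h_{j+1}-h_{j-1}-1.$$

This function is $\Lambda$-invariant, so it is a function on the faces of $G$. It has three properties.

**(a)** *If the closure of a face $f$ meets $C_j$, then $r_j(f)=0$.* Near a point on a lift of $C_j$, the function $h_j$ takes two values $a-1$ and $a$, while $h_{j-1}$ and $h_{j+1}$ are constant. The normalization forces $h_{j+1}=a$ and $h_{j-1}=a-1$ there.

**(b)** *In $Z(G)$ we have $\sum_f r_j(f)\,\partial f=C_{j-1}+C_{j+1}$.* Indeed, the parity of $h_i$ changes exactly across the lifts of $C_i$.

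**(c)** *The sum $\sum_{j=1}^m r_j(f)$ is odd for every face $f$.* It telescopes to $2t-m$.

*Step 2: a symmetric pairing of faces.* Given faces $f,g$, choose lifts $\tilde f,\tilde g$ and put $\delta_j=h_j(\tilde g)-h_j(\tilde f)$. Define

$$W(f,g)=\sum_{\text{three rings}}\ \sum_{j=1}^m r_j(f)\,\delta_j\pmod 2,$$

using the same lifts for all three rings. By (c), translating one lift by $\lambda$ changes the sum by $(u_1+u_2+u_3)\cdot\lambda\equiv0\pmod 2$. So $W$ is well defined. It too has three properties.

**(d)** *$W(f,g)=W(g,f)$.* For each ring, the sequence $\delta_j$ is $m$-periodic. The contribution of that ring to $W(f,g)+W(g,f)$ is congruent to

$$\sum_{j=1}^m\big(r_j(g)-r_j(f)\big)\delta_j=\sum_{j=1}^m(\delta_{j+1}-\delta_{j-1})\delta_j=0.$$

**(e)** *If the closures of $f$ and $g$ meet, then $W(f,g)=0$.* Choose lifts whose closures share a point. If $r_j(f)\ne0$, then by (a) this point is not on a lift of $C_j$, so $\delta_j=0$. Thus every term vanishes.

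**(f)** *In $Z(G)$ we have $\sum_g W(f,g)\,\partial g=\sum_{\text{rings}}\sum_j r_j(f)\,C_j$.* When $\tilde g$ is replaced by its neighbour across a lift of an edge $e$, the parity of $\delta_j$ changes exactly when $e\in C_j$. So $e$ has the same coefficient on both sides.

*Step 3: the certificate.* Let $\Gamma$ have one vertex for each position $j$ in each ring, labelled $C_j$, and one vertex for each face $f$, labelled $\partial f$. Join

- consecutive positions in each ring;
- a position $j$ and a face $f$, when $r_j(f)$ is odd;
- two faces $f,g$, when $W(f,g)=1$.

The last rule is symmetric by (d). Condition (C1) follows from the definition of a ring, (a) and (e). Condition (C2) is (b) at ring positions and (f) at faces.

For (C3), embed $T$ as a standard torus. An edge of $\Gamma$ at a face $f$ contributes zero, because its other label avoids the closure of $f$, which is a mod 2 chain bounded by $\partial f$. By (2), the ring of type $(1,1)$ contributes its length, which is odd. The other two rings contribute zero. Lemma 3 now shows that $G$ is not even. ∎

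## 4. Two new excluded minors

Let $n\in\{11,13\}$. Label each point $(x,y)\in\mathbb Z^2$ by $2x+3y\bmod n$, and let $\Lambda_n$ be the lattice of points with label $0$.

The square grid descends to an embedding of $C_n(2,3)$ in $\mathbb R^2/\Lambda_n$. Adding the diagonals of direction $(-1,1)$ gives an embedding of $C_n(1,2,3)$. The intersection number on this torus is $u\cdot w=\det(u,w)/n$. Since $n$ is odd, the type of a slope $(x,y)\in\Lambda_n$ is determined by the parities of $x$ and $y$.

### Proof of Theorem 1, part 1

**The graphs are not even.** Each cycle $C$ in the table is vertex-disjoint from its translate $C+d$.

| Graph | Cycle $C$ | Slope | $d$ |
|---|---|---|---|
| $A$ | $(0,2,4,1,3)$ | $(3,-2)$ | 5 |
| $A$ | $(0,2,4,6,8)$ | $(4,1)$ | 1 |
| $A$ | $(0,3,6,9)$ | $(1,3)$ | 1 |
| $A'$ | $(0,2,4,1,3)$ | $(3,-2)$ | 5 |
| $A'$ | $(0,2,5,7,10)$ | $(2,3)$ | 1 |
| $A'$ | $(0,2,4,6,8,10)$ | $(5,1)$ | 1 |

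Hence $C,\,C+d,\,\dots,\,C+(n-1)d$ is an odd ring. For each graph, the three slopes have different types. By Theorem 4, neither graph is even. So neither is 4-flat, and both have $\sigma\ge6$.

**Their proper minors are 4-flat.** The graph on an interval of integers in which $i\sim j$ when $1\le|i-j|\le3$ is planar. To draw it, insert each new vertex into a triangular face bounded by the previous three.

Let $G$ be a spanning subgraph of $C_n(1,2,3)$. It follows that $G-\{0,1,2\}$ is planar. Likewise, $G-\{0,1\}$ is planar once the edge $\{n-1,2\}$ is removed, if present. Call $d\in\{1,2,3\}$ the *length* of the edge $\{i,i+d\}$. Rotating the labels gives two rules:

- if $e$ has length 1 or 2, then $G/e$ is 2-apex;
- if $e$ has length 3, then $G-e$ is 2-apex.

Multiplication by 4 maps $A$ isomorphically onto $C_{11}(1,3)$, sending lengths $2,3$ to lengths $3,1$. Multiplication by 5 is an automorphism of $A'$ that exchanges lengths 2 and 3. So, after a suitable relabelling, each rule applies to every edge of either graph. By (F1), all proper minors of $A$ and $A'$ are 4-flat, and hence have $\sigma\le5$.

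**They are not Heawood graphs.** The graph $A'$ has 26 edges. By construction, every Heawood graph has a triangle or a vertex of degree three. The graph $A\cong C_{11}(1,3)$ is 4-regular. It has no triangle, because three steps from $\{\pm1,\pm3\}$ sum to an odd integer of absolute value at most 9. ∎

**Remark (an explicit certificate for $A$).** The non-flatness of $A$ can also be checked directly from Lemma 3. Take the cycles

$$F=(3,5,8,6),\quad Q=(1,4,7,10),\quad R=(0,2,4,7,9),\quad S=(0,2,10,1,9),$$

and let a subscript $i\in\mathbb Z_{11}$ denote translation by $i$. Define $\Gamma$ by

$$F_i\sim Q_i,\ R_i,\ S_i,\ F_{i+4};\qquad Q_i\sim Q_{i+4};\qquad R_i\sim R_{i+1};\qquad S_i\sim S_{i+5}.$$

Condition (C1) is immediate. Condition (C2) amounts to the identities

$$Q_4+Q_{-4}=R_1+R_{-1}=S_5+S_{-5}=F,\qquad Q+R+S=F_4+F_{-4}.$$

The cycle $F$ bounds a face, and $Q,R,S$ have the three different types. By (2), exactly 11 of the 77 edges of $\Gamma$ have odd linking number, which gives (C3).

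## 5. The Colin de Verdière number of $A$

We use Gram representations, in the spirit of [8].

**Proposition 5.** *Every matrix satisfying (M1) and (M2) for $A$ has corank at most 5.*

*Proof.* Multiplication by 2 identifies $A$ with $C_{11}(4,5)$, and we use this labelling. Suppose $M$ has corank at least 6. Then it has one negative eigenvalue and at most four positive ones. Hence

$$M_{ij}=\langle v_i,v_j\rangle$$

for vectors $v_i$ in the Lorentzian space $\mathbb R^{4,1}$. Any four cyclically consecutive $v_i$ are pairwise orthogonal.

*The diagonal entries are positive.* Suppose, say, that $M_{00}\le0$. We have $v_0\ne0$ because $M_{04}\ne0$. So $v_0^\perp$ is four-dimensional, and the form is positive semidefinite on it. The principal submatrix $N$ of $M$ on the six indices $\pm1,\pm2,\pm3$ is therefore positive semidefinite of rank at most 4. Its least eigenvalue is thus 0, with multiplicity at least 2.

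However, these six vertices induce a connected subgraph, since $1,-3,2,-2,3,-1$ is a path. The off-diagonal entries of $N$ are nonpositive, so its least eigenvalue is simple by the Perron–Frobenius theorem. This is a contradiction.

*A recurrence.* After a positive rescaling we may assume $\langle v_i,v_i\rangle=1$ for all $i$. Then $v_i,\dots,v_{i+3}$ are orthonormal. Let $t_i$ be the vector orthogonal to them on a fixed sheet of the hyperboloid $\langle t,t\rangle=-1$. In particular, $\langle t_i,t_{i+1}\rangle<0$.

Both $(v_i,t_i)$ and $(v_{i+4},t_{i+1})$ are orthonormal bases of the Lorentzian plane $\{v_{i+1},v_{i+2},v_{i+3}\}^\perp$. Therefore

$$v_{i+4}=-c_iv_i-s_it_i,\qquad t_{i+1}=s_iv_i+c_it_i,\qquad c_i^2-s_i^2=1,$$

where $c_i=-M_{i,i+4}>0$. It follows that $\langle v_i,t_{i+1}\rangle=s_i$ and $\langle v_i,t_{i+2}\rangle=s_ic_{i+1}$. Hence

$$-M_{i,i+5}=s_is_{i+1},\qquad -M_{i,i+6}=s_ic_{i+1}s_{i+2}.\tag{3}$$

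The first equation shows that every $s_i$ is nonzero, so every $c_i>1$.

As $i$ runs over $\mathbb Z_{11}$, the pairs $\{i,i+5\}$ and $\{i,i+6\}$ run over the same eleven edges. Multiplying each equation of (3) over all $i$ gives

$$\prod_i s_i^2=\prod_i s_i^2\cdot\prod_i c_i.$$

So $\prod_i c_i=1$, a contradiction. ∎

**Proof of Theorem 1, part 2.** Part 1 gives $\sigma(A)\ge6$. Since $A-\{0,1,2\}$ is planar, (F3), (F5) and monotonicity give $\sigma(A)\le6$. Then (F3) gives $\mu(A)\ge5$, and Proposition 5 gives $\mu(A)\le5$. ∎

**Proof of Corollary 2.** For $k\le4$ use (F3). For $k\ge5$, successively add $k-5$ dominating vertices to $A$. By (F5), the resulting graph has $\mu=k$ and $\sigma=k+1$. ∎

## 6. The graph $B$

### 6.1. Its Colin de Verdière number

**Proposition 6.** *We have $\mu(B)=6$.*

*Proof.* Since $B-\{0,1,2\}$ is planar, (F5) and monotonicity give $\mu(B)\le6$.

Let $P$ be the adjacency matrix of the 11-cycle. Its eigenvalues are $\theta_0>\theta_1>\dots>\theta_5$, where $\theta_k=2\cos(2\pi k/11)$. The first is simple and the others are double. Put

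$$p(x)=(x-\theta_1)(x-\theta_4)(x-\theta_5)=x^3-e_1x^2+e_2x-e_3,\qquad M=-p(P).$$

We have $p(\theta_0)>0$, $p(\theta_2)<0$ and $p(\theta_3)<0$. So $M$ has corank 6 and satisfies (M2).

The entries of $M$ at cyclic distances $1,2,3$ are $-(3+e_2)$, $e_1$ and $-1$, respectively. Those at distances 4 and 5 are zero. Now

$$e_1=\theta_4+2\cos(2\pi/11)-2\cos(\pi/11)<0.$$

Using $\theta_a\theta_b=\theta_{a+b}+\theta_{a-b}$ and $\theta_1+\dots+\theta_5=-1$, we also get

$$e_2=(\theta_3+\theta_5)+(\theta_4+\theta_5)+(\theta_1+\theta_2)=\theta_5-1.$$

Thus $3+e_2=2+\theta_5>0$, and (M1) holds.

Finally, let $Y$ be as in (M3). Each column $y$ of $Y$ lies in $\ker M$ and vanishes at seven consecutive positions. Since $M_{i,i+3}=-1$, row $i$ of $My=0$ expresses $y_{i+3}$ linearly in terms of the six preceding entries. Hence $y=0$, and (M3) holds. ∎

### 6.2. Its minors

Let $H$ be a graph in the torus. A *transversal of length* $\ell\ge1$ is a closed PL curve $\gamma$ that meets $H$ at exactly $\ell$ parameter values, each time in a vertex. It may cross itself and repeat vertices. These $\ell$ visits divide it into $\ell$ *arcs*, each lying in a face.

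The comparison of disjoint cycles with such curves goes back to Schrijver [13]. We need only the following elementary bound.

**Lemma 7.** *If $H$ has an odd ring of slope $u$, then every transversal $\gamma$ has length at least $2|u\cdot[\gamma]|+1$.*

*Proof.* Let $k=|u\cdot[\gamma]|$. Let $I$ be the set of visits of $\gamma$, and let $I_j\subseteq I$ be the set of visits to the cycle $C_j$ of the ring. Each visit contributes $0$ or $\pm1$ to the intersection number with $C_j$, so $|I_j|\ge k$. Also $I_j\cap I_{j+1}=\varnothing$.

If $|I|\le2k$, then $I_{j+1}=I\setminus I_j$ for every $j$. Going once around the odd ring gives $I_1=I\setminus I_1$. This is impossible, since $I\ne\varnothing$. ∎

**Proposition 8.** *Let $H$ be a connected minor of $B$ that is not even. Then $H$ has 11 vertices and minimum degree at least 4. If $H$ has at most 22 edges, then $H\cong A$.*

*Proof.* Embed $B$ in $T=\mathbb R^2/\Lambda_{11}$ as in Section 4. Its Hamilton cycles with constant steps $2$, $3$ and $1$ have classes

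$$(11,0),\qquad(0,11),\qquad(-11,11).$$

Pushing the interiors of their edges into adjacent faces gives three transversals of length 11.

Since $B$ is connected, $H$ can be obtained by contracting a forest and then deleting edges. Perform these operations in $T$. Collapsing a forest yields a torus again, with the same homology and intersection form. So $H$ is embedded in $T$ and still has transversals of length 11 in these three classes. By Theorem 4, $H$ has odd rings of all three types. In particular, its faces are discs.

*Step 1: equality holds in Lemma 7.* Choose an odd ring whose slope $u=(x,y)$ has $x$ even and $y$ odd. Applying Lemma 7 to the three transversals gives

$$|y|\le5,\qquad|x|\le5,\qquad|x+y|\le5.$$

Membership in $\Lambda_{11}$ means $y\equiv3x\pmod{11}$. Checking $x\in\{0,\pm2,\pm4\}$ leaves only

$$u=\pm(2,-5)\quad\text{or}\quad u=\pm(4,1).$$

In the first case $|y|=5$, and in the second $|x+y|=5$. So there is a transversal $\gamma$ of length 11 with $|u\cdot[\gamma]|=5$. Call every such transversal *tight*.

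*Step 2: a tight transversal neither visits a vertex twice nor has two arcs in one face.* Otherwise, split it at the repeated vertex, or along a path in the face joining the two arcs. This gives transversals $\gamma_1,\gamma_2$ whose positive lengths sum to 11 and whose classes sum to $[\gamma]$. Lemma 7 then yields the contradiction

$$11\ge2|u\cdot[\gamma_1]|+2|u\cdot[\gamma_2]|+2\ge12.$$

Consequently $H$ has exactly 11 vertices, and every tight transversal visits each of them once.

*Step 3: every degree is at least 4.* Suppose $v$ has degree at most 3. By Step 2, $\gamma$ enters and leaves $v$ through different corners. These corners lie on the two sides of a single edge $vw$. Reroute $\gamma$ along one side of $vw$, through $w$, and back along the other side. The new curve avoids $v$ and has the same length and class. It is a tight transversal that visits $w$ twice, contradicting Step 2.

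*Step 4: the case of at most 22 edges.* Now $H$ is 4-regular and has exactly 22 edges. By Euler's formula it has 11 faces. By Step 2, $\gamma$ has exactly one arc in each face.

Suppose some face is a triangle. The arc in it joins the two ends of one of its edges. Pushing the arc across that edge gives a tight transversal with two arcs in one face, which is impossible. So every face has length at least 4. The face lengths sum to 44, so every face is a quadrilateral.

Give each face the metric of a unit square. Since $H$ is 4-regular, $T$ becomes a flat torus. Its universal cover is the square grid, and the deck group is a group of translations of index 11 in $\mathbb Z^2$. Hence $H\cong C_{11}(a,b)$ for some $a,b$.

After multiplying by a unit, $H\cong C_{11}(1,b)$ with $b\in\{2,3,4,5\}$. Multiplication by 2 gives $C_{11}(1,5)\cong C_{11}(1,2)$, and multiplication by 3 gives $C_{11}(1,4)\cong C_{11}(1,3)$. The graph $C_{11}(1,2)$ becomes planar when $0$ and $1$ are deleted, so it is even by (F1). Therefore $H\cong C_{11}(1,3)\cong A$. ∎

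**Proof of Theorem 1, part 3.** Proposition 6 gives $\mu(B)=6$. Every Heawood graph is connected, is not even, and has at most 22 edges. By Proposition 8, a Heawood minor of $B$ would be isomorphic to $A$. But $A$ is not a Heawood graph. ∎

## 7. Concluding remarks

Propositions 5, 6 and 8 show that some spanning subgraph of $B$ with at least 23 edges is an excluded minor for $\mu\le5$. We have not identified it. Nor have we determined the full list of excluded minors for any of the first three classes in (1).

The first inclusion in (1) is now the only one that can be an equality. Whether it is remains open, as does the closely related question in [2] of whether the van Kampen obstruction characterizes 4-flatness. If equality holds, Theorem 4 describes exactly which toroidal graphs are 4-flat.
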